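# CONFORMAL BOUNDARY CONDITIONS without the completeness assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ADE classification of the solutions of Cardy's equation assumes as many boundary states as Ishibashi states. This assumption is removed here. Any orthonormal solution in an $\widehat{sl}(2)$ theory is shown to generate a root lattice, and the solutions are classified at all levels. They are the subsets of four explicit families, two of them new, and the inflations of finitely many exceptional solutions with at most eight states. In theories of type $A$ or $D$, about half of the states suffice to force the usual diagram, and the bounds are sharp. The classification extends to the minimal models $M(p,p')$ with $p'$ an odd prime other than 5. For large diagonal minimal models with arbitrary $p'$, about two thirds of the states force Cardy's solution.

## 0. Introduction

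Cardy's equation [1] expresses the consistency of boundary conditions on an annulus. Its complete orthonormal solutions are the representations of the fusion algebra by non-negative integer matrices [2,3,4]. For $\widehat{sl}(2)$ theories and minimal models, this leads to the ADE diagrams [5,3]. Petkova and Zuber point out in [4, sect. 2.3] that completeness is an extra hypothesis, and that their discussion would have to be redone without it.

Later classifications of integer solutions keep this hypothesis, see for instance [6]. The categorical approach [7,8] produces complete sets, but it uses much more than annulus amplitudes. It is also known that a state compatible with a complete set is a superposition of its members (see [4], and [9, App. D] for diagonal minimal models). That argument needs the complete set to be given. The question of what the annulus implies for an arbitrary set of states, or for a single one as in the numerical bootstrap [10], has to our knowledge remained unanswered even for $\widehat{sl}(2)$.

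After fixing notations (sect. 1), we answer it for $\widehat{sl}(2)$ at all levels (sect. 2), and then turn to minimal models (sect. 3). Without completeness the multiplicities need not represent the fusion algebra, so the classification of graphs of norm less than 2 no longer determines them. We use root lattices instead. Dorey [11] expressed the multiplicities of an ADE diagram through scalar products of roots along Coxeter orbits. We run his formula backwards, and construct the roots from the amplitudes. Recognising a root system from its Gram matrix is a method of Cameron, Goethals, Seidel and Shult [12].

## 1. Cardy's equation

### 1.1. Orthonormal solutions

Let $\mathcal E$ be the set of exponents of a modular invariant, each label $j$ being counted $Z_{jj}$ times. A boundary state is described by a vector $\psi_a\in H=\mathbb C^{\mathcal E}$. As in [3,4], Cardy's equation reads

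$$n_{ia}{}^b=\sum_{j\in\mathcal E}\frac{S_{ij}}{S_{1j}}\,\psi_a^j(\psi_b^j)^*\in\mathbb N,\qquad Z_{a|b}=\sum_i n_{ia}{}^b\chi_i .\tag{1.1}$$

By a *solution* we mean a non-empty set $B$ of states satisfying (1.1) with $n_1=I$. This only requires that each state be elementary, $n_{1a}{}^a=1$, since distinct unit vectors with scalar product in $\mathbb N$ are orthogonal. The solution is *complete* if $|B|=|\mathcal E|$.

Any non-empty subset of a solution is a solution. We identify solutions with the same matrices $n_i$, as they differ by a unitary change of the Ishibashi states of each label.

### 1.2. The $\widehat{sl}(2)$ data

At level $k$, call $h=k+2$ the *height*, and put $\theta_\ell=\pi\ell/h$ and $\zeta=e^{i\pi/h}$. Let $P_\ell$ be the Gram matrix of the components of the $\psi_a$ with exponent $\ell$. Then

$$n_j=\sum_{\ell=1}^{h-1}\frac{\sin j\theta_\ell}{\sin\theta_\ell}P_\ell,\qquad P_\ell=\frac2h\sin\theta_\ell\sum_{j=1}^{h-1}n_j\sin j\theta_\ell .\tag{1.2}$$

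The entries of $P_1$ are non-negative and its diagonal is positive. Since the vacuum is unique, $P_1$ has rank one, and we may take all $\psi_a^1>0$.

We may thus postpone the choice of the bulk theory. A solution of height $h$ is a family of symmetric matrices $n_1=I,n_2,\dots,n_{h-1}$ over $\mathbb N$, with all $P_\ell$ positive semidefinite and $P_1$ of rank one. It occurs in a given theory exactly when

$$\operatorname{rank}P_\ell\le Z_{\ell\ell}\quad\text{for all }\ell.\tag{1.3}$$

Extend $n_j$ to all $j\in\mathbb Z$ by (1.2). Then $n_0=n_h=0$, $n_{-j}=-n_j$ and $n_{j+2h}=n_j$. The integer matrices

$$c_j=n_{j+1}-n_{j-1}=\sum_\ell 2\cos(j\theta_\ell)\,P_\ell\tag{1.4}$$

determine the $n_j$, and satisfy $c_0=2I$ and $c_{-j}=c_j$.

Minimal models will require a wider notion. A *system* is a family of symmetric matrices $n_1=I,\dots,n_{h-1}$ over $\mathbb Z$, with all $P_\ell$ positive semidefinite and the diagonal of $P_1$ positive. We write $\mu=\operatorname{rank}P_1$. A system is *connected* if the $n_j$ are not simultaneously block diagonal for a non-trivial partition of $B$. Solutions are connected systems with $\mu=1$.

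## 2. The case of $\widehat{sl}(2)$ theories

**Problem:** *Find all solutions of height $h$, complete or not.*

### 2.1. The solutions

Two families are familiar. We denote the fusion coefficients by $\mathcal N$.

**(A)** The diagram $A_{h-1}$, with $n_{jr}{}^{r'}=\mathcal N_{jr}{}^{r'}$ for $1\le r,r'\le h-1$. This is Cardy's solution.

**(T)** For odd $h$, the tadpole, with $n_{jr}{}^{r'}=\mathcal N_{jr}{}^{r'}+\mathcal N_{jr}{}^{h-r'}$ for $1\le r,r'\le (h-1)/2$.

For even $h$ and an integer $0\le d\le h/2$, put
$$F_d=\chi_{d+1}+\chi_{d+3}+\dots+\chi_{h-d-1},\qquad F_{h/2}=0,\qquad F_{h-d}=-F_d .$$

**(T′)** The states are the half-integers $t=\frac12,\frac32,\dots$ with $t\le h/4$, and
$$Z_{t|t'}=F_{|t-t'|}+F_{t+t'}.\tag{2.1}$$

**(D$^{(N)}$)** Let $N<h$ be an even divisor of $h$. The states are the integers $t=1,\dots,h/2-1$, with amplitudes (2.1), and two *fork* states $\pm$, with
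$$Z_{t|\pm}=F_t,\qquad Z_{\pm|\pm}=\sum_{\substack{j\text{ odd}\\ \lfloor j/N\rfloor\text{ even}}}\chi_j,\qquad Z_{+|-}=\sum_{\substack{j\text{ odd}\\ \lfloor j/N\rfloor\text{ odd}}}\chi_j .\tag{2.2}$$
A negative term $F_{t+t'}$ in (2.1) is here cancelled by part of $F_{|t-t'|}$. For $N=2$ one recovers the diagram $D_{h/2+1}$.

In these two families the coefficients are
$$\psi_t^\ell=\frac2{\sqrt h}\cos t\theta_\ell,\qquad \psi_\pm^\ell=\frac1{\sqrt h}\qquad(\ell\text{ odd}).\tag{2.3}$$
The fork states have further components $\pm1/\sqrt N$, on a separate Ishibashi state, for each odd multiple $\ell$ of $h/N$.

**(E)** Let $L$ be the root lattice $D_4$, $E_6$, $E_7$ or $E_8$. Let $w$ be an automorphism of $L$, or an automorphism of $L\oplus L$ exchanging the summands. Assume that $w^{2h}=1$, that $\pm1$ are not eigenvalues, and that $\zeta$ is a simple eigenvalue. Choose orthogonal roots $\alpha_a$ such that the matrices $(c_j)_{ab}=(\alpha_a,w^j\alpha_b)$ are symmetric and (1.4) gives non-negative $n_1,\dots,n_{h-1}$.

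The spectral decomposition of $w$ shows that this is a solution. We call it *exceptional*. An automorphism of $L$ has an eigenvalue of order $h$ or $2h$, and this eigenvalue has degree at most 8. Hence $h\le30$, and there are finitely many exceptional solutions.

Finally, a solution of height $h'$ may be *inflated* to the height $h=mh'$, for any $m\ge1$, by the substitution
$$\chi_j\mapsto\chi_{m(j-1)+1}+\chi_{m(j-1)+3}+\dots+\chi_{m(j+1)-1}.\tag{2.4}$$
Equivalently, $c_{mj}=c'_j$ and the other $c_i$ vanish. The substitution replaces $\sin j\theta$ by $\sin(mj\theta)\sin(m\theta)/\sin\theta$. Thus (1.2) gives $P_\ell=P'_\ell/m$, where $P'_\ell$ is extended as an even function of period $2h'$ vanishing at multiples of $h'$. The result is again a solution.

**Theorem 1.** *The solutions of height $h$ are the non-empty subsets of the families* (A), (T), (T′), (D$^{(N)}$), *and the inflations of exceptional solutions. The latter have at most 8 states, and do not occur if $h$ is prime to 30.*

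*Examples.* At $h=4$, (T′) consists of one state, with $Z=\chi_1+\chi_2+\chi_3$.

The family (D$^{(N)}$) has the same matrix $n_2$ as $D_{h/2+1}$, and obeys the same sum rule $\sum_a(\psi_a^1)^2=1$. Yet $n_3\ne n_2^2-I$ if $N>2$. So even this sum rule on the boundary entropies does not imply the fusion algebra.

The single amplitude $Z=\chi_1+\chi_5$ has $P_\ell=\frac4h\sin\theta_\ell\sin3\theta_\ell\cos2\theta_\ell$. It is an exceptional solution at $h=9$ and at $h=12$.

The proof of the theorem occupies the next three subsections.

### 2.2. From amplitudes to roots

Consider a connected system. Write $P_\ell$ as the Gram matrix of real vectors $\psi_a^\ell$ spanning $\mathbb R^{\mu_\ell}$. Regard $V=\bigoplus_\ell\mathbb C^{\mu_\ell}$ as a real Euclidean space. Let $w$ multiply the $\ell$-th summand by $\zeta^\ell$, let $R$ be complex conjugation, and put $\alpha_a=\sqrt2\,(\psi_a^\ell)_\ell$. Then

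$$(\alpha_a,w^j\alpha_b)=(c_j)_{ab},\qquad R\alpha_a=\alpha_a,\qquad RwR=w^{-1},\qquad w^{2h}=1 .\tag{2.5}$$

The $\alpha_a$ are orthogonal and have squared length 2. The vectors $w^j\alpha_a$ span $V$. The map $w$ has no eigenvalue $\pm1$, and it has the eigenvalue $\zeta$ with multiplicity $\mu$.

Join two of the vectors $w^j\alpha_a$ when they are not orthogonal. As the system is connected, $w$ permutes the components of this graph transitively. Call them $X_i=w^iX_0$, $i\in\mathbb Z/M$, where $X_0$ contains some $\alpha_a$. They span orthogonal subspaces $V_i$, and $M$ divides $2h$.

Since $RX_i=X_{-i}$, every $\alpha_a$ lies in $X_0$ or, if $M$ is even, in $X_{M/2}$. Let $u=w^M|_{V_0}$. The eigenvalues of $w$ are the $M$-th roots of those of $u$, with the same multiplicities. So $u$ has no eigenvalue $1$, and no eigenvalue $-1$ if $M$ is odd.

**Lemma 1.** (i) *One has $|B|\le\dim V_0$, and $|B|\le\frac12\dim V_0$ if $M$ is odd.* (ii) *If $u=-1$, then $|B|=\dim V_0=1$.*

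*Proof.* (i) If $M$ is odd, all $\alpha_a$ lie in the fixed space of $R$ in $V_0$. This space has half the dimension of $V_0$, because $R$ inverts $u$ and $u$ has no real eigenvalue.

If $M$ is even, the $\alpha_a\in X_0$ are fixed by $R$. For $\alpha_b\in X_{M/2}$, the vectors $w^{M/2}\alpha_b\in V_0$ are fixed by $uR$. Each of the two families is orthogonal, and the two fixed spaces intersect trivially since $u$ fixes no vector.

(ii) Here $M$ is even and $w^M=-1$. Up to signs, $X_0$ consists of the two families just considered. They are orthogonal to each other, because $c_{M/2}=c_{-M/2}=-c_{M/2}$. As $X_0$ is connected, there is only one state. ∎

So far we have not used that the $c_j$ are integer matrices. This now tells us that $L=\mathbb ZX_0$ is an irreducible integral lattice generated by vectors of squared length 2. By Witt's theorem [13, ch. 4], $L$ is a root lattice $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$.

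### 2.3. Classical lattices

**Lemma 2.** *Suppose that $L=A_n$, or $L=D_n$ with $n\ge5$. Then one of the following holds.*

(a) *Up to the signs of the states, the system is a subset of* (A) *or* (T).

(b) *The height is even and $|B|\le\mu\,(h/2+1)$. If the system is a solution, it is a subset of* (T′) *or of some* (D$^{(N)}$).

*Proof.* If $L=A_1$, then $u=-1$ and there is one state. Moreover $\zeta^M=-1$, so $M=h$ and $c_j=0$ for $0<j<h$. This is the vertex $h/2$ of (A).

Otherwise, embed each $\mathbb ZX_i$ in the standard way in $U_i=\mathbb R^{n+1}$ for $A_n$, or $U_i=\mathbb R^n$ for $D_n$. The automorphisms of $A_n$, $n\ge2$, are the permutations of coordinates times a global sign. Those of $D_n$, $n\ge5$, are the signed permutations [13]. Hence $w$ and $R$ extend uniquely to signed permutations of the basis of $U=\bigoplus U_i$, and the relations (2.5) still hold. Each $\alpha_a$ is a sum of two orthogonal signed basis vectors.

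Decompose $U$ into *cycles*, spanned by basis vectors $e,we,\dots,w^{N-1}e$ with $w^Ne=\eta e$, $\eta=\pm1$. The eigenvalues on a cycle of type $(N,\eta)$ are the roots of $z^N=\eta$. They are simple, and $e$ has a non-zero component on each eigenvector. Call a cycle *long* if it has the eigenvalue $\zeta$, that is, if its type is $(2h,+)$ or $(h,-)$. Every $\alpha_a$ meets a long cycle, since $(P_1)_{aa}>0$.

There are exactly $\mu$ long cycles. For $D_n$ this is clear, as $U=V$. For $A_n$, one has $w^M=\pm1$ on $V^\perp$. If $\zeta$ occurred there, $h$ would divide $M$. Then $u^2=1$, so $u=-1$, which Lemma 1 excludes.

When $\mu=1$, write $e_x=w^xe$, $x\in\mathbb Z/2h$, on the long cycle. Define a real-linear map $\varphi:U\to\mathbb C$ by $\varphi(e_x)=\zeta^x$, and $\varphi=0$ on the other cycles. Since $\varphi\circ w=\zeta\varphi$, there is a constant $\kappa\ne0$ with
$$\varphi(\alpha_a)=\kappa\,\psi_a^1 .\tag{2.6}$$

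*Case 1: some cycle has an eigenvalue $\pm1$.* This eigenvalue is absent from $V$, so no $\alpha_a$ has exactly one of its two terms in that cycle. Every cycle is met by some $\alpha_a$, and connectedness then puts all the $\alpha_a$ in this one. It is therefore long and $\mu=1$. Its type is $(2h,+)$, or $(h,-)$ with $h$ odd.

The absence of the eigenvalues $\pm1$ forces $\alpha_a=e_x-e_y$ with $x\equiv y$ mod 2. Thus
$$\alpha_a=e_{s+r}-e_{s-r},\qquad\varphi(\alpha_a)=2i\,\zeta^s\sin(\pi r/h),$$
with integers $r,s$. By (2.6), $s$ mod $h$ is the same for all states. The change $(s,r)\to(s+h,r+h)$ does not affect $\alpha_a$, so after a shift of the origin $\alpha_a=\pm(e_r-e_{-r})$ with $0<r<h$.

For the type $(2h,+)$, the scalar products (2.5) of these vectors are those of (A). For the type $(h,-)$, the labels $r$ and $h-r$ give the same vector, and one finds (T).

*Case 2: no cycle has an eigenvalue $\pm1$.* All cycles then have type $(N,-)$ with $N$ even and $N\mid h$. The long ones have $N=h$. The $R$-fixed subspace of their sum has dimension $\mu h/2$, and it contains the non-zero projections of the $\alpha_a$.

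Suppose that $\alpha_a=e+f$, with $e$ in a long cycle and $f$ in a short one. A root orthogonal to $\alpha_a$ that involves $e$ or $f$ must be $\pm(e-f)$. So the projections are mutually orthogonal, except that such pairs share a line. For such a pair $Re=e$. A long cycle contains at most one basis line fixed pointwise by $R$, since $Rw^xe=w^xe$ then implies $w^{2x}e=e$. There are thus at most $\mu$ pairs, and $|B|\le\mu h/2+\mu$.

Now let the system be a solution. Each root has one of the forms
$$e_{s+t}+e_{s-t}\quad(0<t<h/2),\qquad\qquad e_s+f\quad(f\text{ in a short cycle}).$$
The values of $\varphi$ are $2\zeta^s\cos(\pi t/h)$ and $\zeta^s$. As all $\psi_a^1$ are positive, (2.6) shows that $s\in\frac12\mathbb Z$ is the same mod $2h$ for all states.

For $0\le d<h$ and $0<j<h$ one has $(e_d+e_{-d},w^je_0)=\delta_{jd}-\delta_{j,h-d}$. Summing this by (1.4) gives $F_d$. Hence roots of the first form have the amplitudes (2.1).

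If $s$ is not an integer, only the first form occurs, and $2t$ is odd. In $Z_{t|t}=F_0+F_{2t}$ the two terms involve labels of opposite parity. Positivity therefore requires $2t\le h/2$, which gives (T′).

If $s$ is an integer, so is $t$. Orthogonality allows at most two roots of the second form, $e_s\pm f$, with $f$ in a cycle $(N,-)$. Their scalar products give (2.2), so we obtain (D$^{(N)}$). Diagonalising $w$ on the cycles gives the coefficients (2.3). ∎

When the $n_j$ are non-negative, so are the entries of $P_1$, and the signs in (a) may all be taken positive.

### 2.4. Exceptional lattices

Suppose now that $L$ is $D_4$, $E_6$, $E_7$ or $E_8$. Lemma 1 gives $|B|\le8$. Let $m=M$ if $M$ is odd, and $m=M/2$ otherwise. Then $m$ divides $h$, and $c_j=0$ unless $m\mid j$.

All the $\alpha_a$ lie in $L$ if $M$ is odd, and in $L\oplus w^mL$ if $M$ is even. On this lattice $w^m$ has no eigenvalue $\pm1$, and it has the eigenvalue $\zeta^m$ with multiplicity $\mu$. The matrices $c'_j=c_{mj}$ thus define a system of height $h'=h/m$, of which ours is the inflation.

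If the $n_j$ are non-negative, so are the $n'_j$. Indeed, for odd $M$ the sums (2.4) attached to distinct $j$ have no common term. For even $M$, only one parity of $j$ occurs in each $Z'_{a|b}$, and the corresponding sums are again disjoint. So a solution with such a lattice $L$ is the inflation of an exceptional one.

The value $h'=7$ is impossible. All eigenvalues of $u$ would have order 7 or 14, so the rank of $L$ would be a multiple of 6, and $E_6$ has no automorphism of order 7. But 7 is the only integer $h'>1$ prime to 30 whose Euler function is at most 8. This completes the proof of Theorem 1. ∎

The same analysis gives a statement needed in sect. 3.

**Lemma 3.** *Consider a connected system of odd height, with $P_\ell=0$ for even $\ell$. Either it is, up to signs, a subset of* (T), *or $|B|\le4$ and $h$ is divisible by 5 or 9.*

*Proof.* For odd $h$, each vertex of (A) has $P_2\ne0$. So Lemma 2 leaves only (T) when $L$ is classical.

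Let $L$ be exceptional. Since $w^h=-1$, $M$ divides $h$ and is odd, so $|B|\le4$. The odd number $h'>1$ has Euler function at most 8 and is not 7. It is thus 3, 5, 9 or 15. If $h'=3$, then $u+u^{-1}=1$ and $c_M=I$. Distinct $\alpha_a$ then generate orthogonal $u$-invariant planes, which forces $\dim V_0=2$, a contradiction. ∎

### 2.5. How much completeness is needed

**Corollary.**

(i) *In the diagonal theory, a solution with $|B|>\max(8,h/2+1)$ is a subset of $A_{h-1}$.*

(ii) *In the $D$ theory, a solution with $|B|>\max(8,(h+2)/4)$ is a subset of $D_{h/2+1}$.*

(iii) *In the $E_8$ theory, every solution is a subset of the diagram $E_8$.*

*Proof.* (i) The other solutions of Theorem 1 are too small.

(ii) Here $h$ is even. Subsets of (A) with at least nine states are excluded by (1.3), since 2 is not an exponent. The family (T′) has at most $(h+2)/4$ states. A subset of (D$^{(N)}$) without fork states lies in (D$^{(2)}$).

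Suppose that a fork state is present and $N\ge4$. Then $\ell=h/N<h/2$ is an exponent, so it is odd and simple. For $P_\ell$ to have rank one, there must be only one fork state, and $\cos(\pi t/N)=0$ for all other states. This gives $|B|\le1+\frac12(h/N-1)\le(h+2)/4$.

(iii) The exponents are the integers $\ell<30$ prime to 30. Every state of the classical families has $P_2$, $P_3$ or $P_5$ non-zero, so $L$ is exceptional. The eigenvalues of $w$ are simple primitive 60th roots of unity, and all 16 occur because $w$ preserves a lattice. Thus $M\dim V_0=16$. The value $M=4$ would make $i\zeta=\zeta^{16}$ an eigenvalue, so $M=2$ and $L=E_8$.

An element of the Weyl group of $E_8$ whose eigenvalues are the primitive 30th roots of unity is a Coxeter element [14]. The pair $(L\oplus wL,w)$ is therefore isomorphic to that of the complete solution. In the latter the eight numbers $\psi_x^1$ are distinct, so the $8\times60$ vectors $w^j\alpha_x$ are distinct and exhaust the roots. Our roots have $\zeta$-components of equal phase. They are thus of the form $w^j\alpha_x$ with a common $j$. ∎

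The bound $h/2+1$ in (i) is attained when $4\mid h$, since $D_{h/2+1}$ then satisfies (1.3) in the diagonal theory. The bound $(h+2)/4=|\mathcal E|/2$ in (ii), rounded down, is attained by (T′).

## 3. The case of minimal models

### 3.1. Rows and columns

Consider $M(p,p')$ with $p,p'\ge3$ coprime and $p'$ odd, and put $\tau=(p'-1)/2$. Label the primary fields by $(r,s)$ with $r$ odd. The theory $(A_{p'-1},G)$ has the complete solution $T\otimes G$, where $T$ is the tadpole of height $p'$ and $G$ has Coxeter number $p$ [3].

More generally, let $B_0$ be a solution of height $p$ occurring in the $\widehat{sl}(2)$ theory $G$. Then
$$n_{(r,s)}=n_r^{T}\otimes n_s^{B_0}\tag{3.1}$$
defines a solution $T\otimes B_0$ of the minimal model.

**Theorem 2.** *If $p'$ is a prime other than 5, every solution in the theory $(A_{p'-1},G)$ is a subset of some $T\otimes B_0$, with $B_0$ given by Theorem 1 and (1.3).*

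For general $p'$, let $q$ be its least prime factor. Put $\beta=\lfloor p/2\rfloor+1$ and $\gamma=\lfloor\tau/q\rfloor$. If 5 or 9 divides $p'$, replace $\gamma$ by $\max(\gamma,4)$.

**Theorem 3.** *In the diagonal theory with $p\ge14$, every solution with*
$$|B|>\beta\tau+\gamma\,(p-1-\beta)\tag{3.2}$$
*is a subset of Cardy's solution.*

Here $|\mathcal E|=\tau(p-1)$. For $p'\ge25$ the right-hand side of (3.2) is at most $\frac23|\mathcal E|+\tau$. For a prime $p'\ne5$ it equals $\beta\tau$, which is attained by $T\otimes D_{p/2+1}$ when $4\mid p$.

Both proofs use the following setting. The fusion algebra acts on $H$ by the commuting self-adjoint operators
$$x_ry_s=U_r(x)U_s(y),\qquad U_r(2\cos\theta)=\frac{\sin r\theta}{\sin\theta},$$
where $x=x_{p'-2}$ and $x_r=x_{p'-r}$. The joint eigenvalues of $x,y$ are $2\cos(\pi\rho/p')$ and $2\cos(\pi\sigma/p)$, with $\rho<p'$ odd and $\sigma$ an exponent of $G$. By (1.1) and the fusion rules, all scalar products in
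$$\Lambda=\sum_{a\in B}\mathbb Z[x,y]\,\psi_a$$
are integers.

The eigenspace $(\rho,\sigma)=(1,1)$ is a line. We call the component of a vector along it the *weight* of that vector. The projector on this line is a positive combination of the $x_ry_s$, so all the $\psi_a$ may be taken to have positive weight.

Let $C\subset\Lambda$ be an orthonormal set of vectors of positive weight. The matrices $(c,y_sc')$ form a system of height $p$, whose connected components we call the *rows* of $C$. The matrices $(c,x_rc')$ form a system of height $p'$, whose components we call the *columns*. Distinct rows span orthogonal $y$-modules, and distinct columns span orthogonal $x$-modules. Lemma 3 applies to each column, and positivity of the weights fixes its signs.

We shall also use the following fact.

($*$) *If a subset of* (A) *or* (T) *has labels whose greatest common divisor is prime to the height, it generates all the vertices over $\mathbb Z[n_2]$.*

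Indeed, the vertex $r$ is $U_r(n_2)$ applied to the vertex 1, and $U_h(n_2)=0$. Consecutive polynomials $U_r$ generate the unit ideal, and $U_{r+s}=U_rU_{s+1}-U_{r-1}U_s$. By Euclid's algorithm, $U_r$ and $U_s$ generate the same ideal as $U_{\gcd(r,s)}$.

### 3.2. Proof of Theorem 2

For $p'=3$ the fusion algebra is that of $\widehat{sl}(2)$ at height $p$, and there is nothing to prove. Let $p'\ge7$. By Lemma 3 and ($*$), the $\mathbb Z[x]$-module of each column of $B$ has an orthonormal basis $x_rv$, $1\le r\le\tau$, which contains the column. Let $B_0$ be the set of these vectors $v$.

For $v,v'\in B_0$, the projection of $y_sv'$ on the module of $v$ has integer coordinates. It therefore equals $g_s^{vv'}(x)v$ for an integer polynomial $g_s^{vv'}$. The component of $v$ in the eigenspace $\rho$ of $x$ has squared length $\frac4{p'}\sin^2(\pi\rho/p')$, which does not depend on $v$. The normalised components $v^\rho$ thus satisfy
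$$(v^\rho,y_sv'^\rho)=g_s^{vv'}\big(2\cos(\pi\rho/p')\big).\tag{3.3}$$
These numbers lie in $\mathcal O=\mathbb Z[2\cos(\pi/p')]$. As $p'$ is prime, varying $\rho$ gives all their Galois conjugates. We show that they lie in $\mathbb Z$.

Apply the construction of sect. 2.2 to the orthonormal vectors $v^1$, at height $p$, one connected component at a time. The vectors $w^j\alpha_v$ have squared length 2 and scalar products in $\mathcal O$. By (3.3), every Galois conjugate of their Gram matrix is positive semidefinite. The trace of the scalar product is therefore positive definite on their $\mathcal O$-span, which consequently has finitely many vectors of squared length 2. The reflections in the $w^j\alpha_v$ permute these vectors, so they generate a finite group.

Suppose that two vectors of $X_0$ have an irrational scalar product $2\cos(\pi k/n)$, where $n$ is the order of the product of their reflections. The field $\mathbb Q(e^{2\pi i/p'})$ contains none of $\sqrt2,\sqrt3,\sqrt5$, so $n\ge7$. In an irreducible finite reflection group of rank at least 3, a product of two reflections has order at most 5 [15]. Hence $\dim V_0=2$, and $X_0$ generates a dihedral group of some order $2N\ge14$.

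The $2N$ roots of this group lie in the $\mathcal O$-span of $X_0$, so $2\cos(\pi/N)\in\mathcal O$. This forces $p'\mid N$, and comparison of degrees gives $N=p'$. The map $u$ has no fixed vector in the plane $V_0$, so it is a rotation. It permutes the $2p'$ roots, whence $u^{2p'}=1$. Also $u^{2p}=1$, so $u=-1$. This contradicts Lemma 1(ii), whose proof did not use integrality.

All the $c_j$, and hence all the numbers (3.3), are therefore integers. They do not depend on $\rho$, and we denote them by $n_{sv}{}^{v'}$. It follows that
$$(x_{r_1}v,\;x_ry_s\,x_{r_2}v')=(n_r^T)_{r_1}{}^{r_2}\;n_{sv}{}^{v'} .$$
Choose $r_1,r_2$ so that $x_{r_1}v$ and $x_{r_2}v'$ belong to $B$, and choose $r$ with $(n_r^T)_{r_1}{}^{r_2}>0$. Then (1.1) gives $n_{sv}{}^{v'}\ge0$. The vectors $v^1$ lie in the eigenspace $\rho=1$, on which $y$ has the spectrum of $G$. So $B_0$ is a solution in the theory $G$, and $B\subset T\otimes B_0$. ∎

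*Example: the Ising model.* Here $p'=3$ and $p=4$. The family (T′) gives a state with amplitude $\chi_0+\chi_{1/16}+\chi_{1/2}$, the characters being labelled by conformal weights. It satisfies Cardy's equation and belongs to no complete solution.

### 3.3. Proof of Theorem 3

Call a row of $B$ *full* if it is a subset of (A) satisfying the hypothesis of ($*$). A full row has $\mu=1$ and at most $p-1$ states.

Any other row has at most $\beta\mu$ states. For the remaining subsets of (A) and for (T) this is clear. In the other cases it follows from Lemma 2(b), or from the bound $8\le\beta$. The eigenspace $\sigma=1$ has dimension $\tau$, so the numbers $\mu$ of the rows add up to at most $\tau$. If there are $g$ full rows, then $|B|\le g(p-1)+(\tau-g)\beta$. Thus (3.2) gives $g>\gamma$.

By ($*$), the $i$-th full row provides orthonormal vectors $a_s^i=y_sa_1^i\in\Lambda$, $1\le s\le p-1$. Their weights are positive and proportional to $\sin(\pi s/p)$. Let $C$ be the set of all these vectors. We study its columns in three steps.

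*1. Each column meets each row.* Let $c\in C$. Both $c$ and $a_1^i$ have non-zero weight, so $(c,x_ra_s^i)\ne0$ for some $r,s$. Then $a_s^i$ lies in the column of $c$. Each column thus has at least $g$ elements. By Lemma 3 and the definition of $\gamma$, every column is a subset of (T).

*2. It meets each row only once.* Two elements of a column, with labels $r\ne r'$ in $\{1,\dots,\tau\}$, have weights in the ratio
$$\lambda=\frac{\sin(\pi r/p')}{\sin(\pi r'/p')}\ne1 .$$
If they were in the same row, $\lambda$ would lie in $\mathbb Q(e^{2\pi i/p'})\cap\mathbb Q(e^{i\pi/p})=\mathbb Q$.

Now $2\sin(\pi r/p')$ is a root of unity times $1-\omega$, with $\omega\ne1$ a root of unity of odd order. Its valuation above any rational prime lies in $[0,\frac12]$, when that prime is given valuation 1. The valuations of $\lambda$ thus lie in $[-\frac12,\frac12]$. A positive rational number with this property is 1, a contradiction.

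*3. The weights factorise.* By step 2, the compression of $x_r$ to the span of the $i$-th row is diagonal in the basis $a_s^i$. It commutes with $y$, which acts there as the adjacency matrix of a connected graph. So it is a scalar.

All the $a_s^i$ therefore have the same label $r_i$ in their columns, and their joint spectral measures for $x,y$ are products. The weight of $a_s^i$ is
$$\sqrt{\frac8{pp'}}\;\sin\frac{\pi r_i}{p'}\,\sin\frac{\pi s}p .\tag{3.4}$$

Let $K$ be the column of $a_1^1$. Within $K$ the weights are proportional to $\sin(\pi r_i/p')$. By (3.4), $K$ meets the $i$-th row at $s=1$ or $s=p-1$. Reversing the labels of rows if necessary, we get $K=\{a_1^1,\dots,a_1^g\}$.

The $r_i$ are distinct and there are more than $\lfloor\tau/q\rfloor$ of them, so no prime factor of $p'$ divides them all. By ($*$), $\mathbb Z[x]K$ contains a vector $v$ of positive weight such that $x_1v,\dots,x_\tau v$ are orthonormal. For $1<s<p$, the set $y_sK$ lies in $C\setminus K$ and is orthogonal to $\mathbb Z[x]K$. Hence
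$$(v,x_ry_sv)=\delta_{r1}\delta_{s1},\qquad 1\le r\le\tau,\quad 1\le s\le p-1 .$$
By the fusion rules, the $\tau(p-1)$ vectors $x_ry_sv$ form an orthonormal basis of $H$, and their multiplicities are the fusion coefficients. They are Cardy's solution. Each $\psi_a$ is a unit vector of positive weight with integer coordinates in this basis, so it is one of the basis vectors. ∎

## 4. Other cases

The new solutions satisfy the annulus condition, but they are not proposed as physical boundary conditions. The full sewing constraints select the ADE diagrams [7]. The results above show how much of that selection is already made on the annulus.

Some questions remain open. The exceptional solutions are specified by the finite construction (E), but we have not tabulated them. For minimal models with $p'=5$ or $p'$ composite we have only Theorem 3, whose bound is empty for $p'=5$ and $9$. For algebras of higher rank, the analogue of (2.5) gives vectors whose squared length is the order of the Weyl group, and Witt's theorem no longer applies.

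## References

[1] J.L. Cardy, *Nucl. Phys.* **B324** (1989) 581.

[2] G. Pradisi, A. Sagnotti and Ya.S. Stanev, *Phys. Lett.* **B381** (1996) 97, hep-th/9603097.

[3] R.E. Behrend, P.A. Pearce, V.B. Petkova and J.-B. Zuber, *Nucl. Phys.* **B579** (2000) 707, hep-th/9908036.

[4] V.B. Petkova and J.-B. Zuber, *Conformal boundary conditions and what they teach us*, hep-th/0103007.

[5] P. Di Francesco and J.-B. Zuber, *Nucl. Phys.* **B338** (1990) 602; P. Etingof and M. Khovanov, *Representations of tensor categories and Dynkin diagrams*, hep-th/9408078.

[6] T. Gannon, *Nucl. Phys.* **B627** (2002) 506.

[7] J. Fuchs, I. Runkel and C. Schweigert, *Nucl. Phys.* **B646** (2002) 353; V. Ostrik, *Transform. Groups* **8** (2003) 177.

[8] A. King and L. Hardiman, *Modular invariants and NIM-reps*, arXiv:2603.20545.

[9] P. Wei and Y. Zheng, *On the absence of symmetric simple conformal boundary conditions*, arXiv:2512.23976.

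[10] S. Collier, D. Mazáč and Y. Wang, *Bootstrapping boundaries and branes*, arXiv:2112.00750.

[11] P. Dorey, *Int. J. Mod. Phys.* **A8** (1993) 193, hep-th/9205040.

[12] P.J. Cameron, J.-M. Goethals, J.J. Seidel and E.E. Shult, *J. Algebra* **43** (1976) 305.

[13] J.H. Conway and N.J.A. Sloane, *Sphere Packings, Lattices and Groups*, Springer, 1988.

[14] R.W. Carter, *Compositio Math.* **25** (1972) 1.

[15] J.E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990, chs. 1–2.
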